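\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\I}{\mathcal{I}^s_n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\keywords{Phase transitions, fractional Laplacian, fractional mean curvature flow, viscosity solutions.}

\begin{document}

\title[Moving balls and the strongly nonlocal Allen--Cahn problem]{Moving balls and the strongly nonlocal Allen--Cahn problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

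\begin{abstract}
We give a short proof of a theorem of Hasani and Patrizi: for $s\in(0,\frac12)$, the sharp interface limit of the fractional Allen--Cahn equation
\[
\ep\partial_t u^\ep=\I[u^\ep]-\frac1{\ep^{2s}}W'(u^\ep)\quad\text{in }(0,\infty)\times\R^n,\ n\ge2,
\]
is the level set flow by fractional mean curvature. All our barriers are radial and follow balls whose radii are affine in time. The corrector is a compactly supported function of one variable, supplied by the Hahn--Banach theorem. The proof covers all times and gives the rate $\ep^{2s}$ away from the interface.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit as $\ep\to0$ of the equation
\begin{equation}\label{eq:pde}
\ep\partial_t u^\ep=\I[u^\ep]-\frac1{\ep^{2s}}W'(u^\ep)\quad\text{in }(0,\infty)\times\R^n,\ n\ge2.
\end{equation}
Here $s\in(0,\frac12)$, the operator $\I$ is a negative multiple of $(-\Delta)^s$, and $W$ is a double-well potential vanishing at $0$ and $1$.

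For these values of $s$, the energy behind \eqref{eq:pde} $\Gamma$-converges to the fractional perimeter \cite{SV}, whose first variation is the fractional mean curvature \cite{CRS}. One therefore expects $u^\ep$ to separate into two phases whose common boundary moves by that curvature. Imbert and Souganidis \cite{IS} left this as an open problem, and Hasani and Patrizi \cite{HP} solved it. Our purpose is to prove their theorem, under the same hypotheses, by a much shorter argument.

\subsection{Setting of the problem and main result}
For a bounded Lipschitz function $u$, we set
\[
\I u(x)=\int_{\R^n}\big(u(x+z)-u(x)\big)\,\nu(dz),\qquad \nu(dz)=\frac{dz}{|z|^{n+2s}}.
\]
Its one-dimensional counterpart is
\[
L:=C_{n,s}\,\mathcal I_1^s,\qquad C_{n,s}=\int_{\R^{n-1}}\frac{dz'}{(1+|z'|^2)^{\frac{n+2s}2}}.
\]
Our hypotheses on the potential are those of \cite{HP}:
\begin{equation}\label{eq:W}
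\begin{cases}
W\in C^{3,\beta}([0,1])\quad\text{for some }\beta\in(0,1),\\
W>0\text{ in }(0,1),\qquad W=W'=0\text{ at }0\text{ and }1,\\
\alpha:=W''(0)=W''(1)>0.
\end{cases}
\end{equation}
For convenience we extend $W$ to a compactly supported $C^3$ function on $\R$. The layer solution $\phi:\R\to(0,1)$ is determined by
\begin{equation}\label{eq:layer}
L\phi=W'(\phi),\qquad \dot\phi>0,\qquad \phi(-\infty)=0,\quad\phi(0)=\tfrac12,\quad\phi(+\infty)=1,
\end{equation}
and it defines the mobility $c_0$ through
\[
c_0^{-1}=\int_\R\dot\phi^2\,d\xi .
\]

Fix a bounded open set $\Omega_0\subset\R^n$ with smooth boundary $\Gamma_0$. Write $d^0$ for the signed distance to $\Gamma_0$, taken positive in $\Omega_0$. Choose a bounded Lipschitz function $U_0$ with the same sign as $d^0$, and let $U$ be the viscosity solution of
\begin{equation}\label{eq:fmc}
\partial_tU=c_0|\nabla U|\,\kappa[x,U]\quad\text{in }(0,\infty)\times\R^n
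\end{equation}
with $U(0,\cdot)=U_0$. The curvature $\kappa$ and the notion of solution are recalled in Section~\ref{sec:fmc}. The sets
\[
{}^+\Omega_t=\{U(t,\cdot)>0\},\qquad\Gamma_t=\{U(t,\cdot)=0\},\qquad{}^-\Omega_t=\{U(t,\cdot)<0\}
\]
form the level set evolution of $(\Omega_0,\Gamma_0,(\overline{\Omega_0})^c)$.

\begin{thm}\label{thm:main}
Assume \eqref{eq:W}, and let $u^\ep$ solve \eqref{eq:pde} with
\begin{equation}\label{eq:data}
u^\ep(0,x)=\phi\left(\frac{d^0(x)}\ep\right).
\end{equation}
Then, as $\ep\to0$, we have $u^\ep\to1$ locally uniformly in ${}^+\Omega_t$ and $u^\ep\to0$ locally uniformly in ${}^-\Omega_t$. More precisely,
\[
u^\ep=\one_{\{U>0\}}+O(\ep^{2s})
\]
uniformly on each compact subset of $\{(t,x)\in[0,\infty)\times\R^n:U(t,x)\ne0\}$.
\end{thm}

The convergence statement is \cite[Theorem 1.1]{HP}. As there, $\Gamma_t$ is allowed to become singular and to develop interior.

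\subsection{Strategies and prior work}
For the classical Allen--Cahn equation, convergence to mean curvature flow was proved by Chen \cite{Chen} while the flow is smooth, and by Evans--Soner--Souganidis \cite{ESS} for all times. Barles--Souganidis \cite{BS} and Barles--Da Lio \cite{BD} reduced such results to the construction of barriers along smooth moving fronts. Imbert \cite{Imbert} adapted this reduction to \eqref{eq:fmc}. The fractional equation with $s\ge\frac12$ is studied in \cite{IS,PV}.

The proof in \cite{HP} follows this scheme. For a general smooth front, it builds a subsolution out of $\phi$, an extension of the distance function, a cutoff, and a corrector of size $\ep^{2s}$. Correctors of this size come from the one-dimensional theory \cite{GM,DFV}. The one in \cite{HP} contains an $\ep$-dependent approximation of the curvature of the front. That approximation must be differentiated in space and time, and the fractional Laplacian of the corrector must be estimated. This is the technical core of the paper \cite[Sections 8--11]{HP}. The same strategy is used for several smooth fronts in \cite{HP2}.

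Three observations allow us to avoid these estimates.

\emph{Balls are enough.} Since $2s<1$, the part of a smooth surface within distance $\delta$ of a point contributes only $O(\delta^{1-2s})$ to the curvature there. We examine the equation at a single point, where a radial barrier first touches $u^\ep$. In the nonlocal term we use the barrier at distances below $\delta$, and $u^\ep$ itself at larger distances. The barrier then need not know the shape of the front, and it need not be a subsolution.

\emph{The corrector needs only the velocity, and only an inequality.} Our balls move at constant speed, so the corrector is a fixed function of one variable. As it only has to satisfy a strict inequality, we can take it smooth and compactly supported.

\emph{The barrier can be lowered at no cost.} Subtracting $M\ep^{2s}$ does not change the solvability condition for the corrector, however large $M$ is. For large $M$, contact can occur only inside the transition layer, so crude bounds suffice elsewhere.

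Several ingredients are borrowed. The expansion $\phi+\ep^{2s}\psi$ is that of \cite{GM,DFV,HP}, and our $M$ plays the role of the auxiliary function $\mu$ in \cite{HP}. Defining a phase through a rate of convergence goes back to \cite{BD,BS}. Using a corrector at a contact point is in the spirit of Evans' perturbed test function method \cite{Evans}. The splitting of the nonlocal term is standard for integro-differential equations \cite{BI}. Checking the viscosity inequality directly, with shrinking balls for the degenerate case, parallels the analysis of threshold dynamics in \cite{CafS,CNR}. Section~\ref{sec:corrector} combines a classical duality argument with the Perron--Frobenius argument for the simplicity of a ground state.

We use no result of \cite{HP,HP2} and no existence theorem for correctors. Apart from textbook facts and the well-posedness of \eqref{eq:pde}, we rely on two published results, on which \cite{HP} also rests. They are Imbert's existence and comparison theorem for \eqref{eq:fmc} (Theorem~\ref{thm:imbert}) and the existence and decay of $\phi$ (Lemma~\ref{lem:phi}).

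\subsection{Organization of the paper}
Section~\ref{sec:fmc} recalls the level set flow, and Section~\ref{sec:heur} explains the ansatz. Section~\ref{sec:prelim} records two elementary facts about $\I$ and \eqref{eq:pde}. We construct the profile of the barriers in Section~\ref{sec:phi} and compare the barriers with $u^\ep$ in Section~\ref{sec:barriers}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The existence of the corrector is established in Section~\ref{sec:corrector}.

\subsection{Notations}
Constants $C$, and those implicit in $O(\cdot)$, do not depend on $\ep$ unless we say otherwise. Estimates involving $\ep$ are meant for all sufficiently small $\ep$. A dot denotes $d/d\xi$. We write $\overline B(y,r)$ for a closed ball, $|S^{m}|$ for the measure of the unit sphere of $\R^{m+1}$, and $C_0(\R)$ for the continuous functions vanishing at infinity. Finally,
\[
N_\delta:=\nu(\{|z|>\delta\})=\frac{|S^{n-1}|}{2s}\,\delta^{-2s}.
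\]

\section{Motion by fractional mean curvature}\label{sec:fmc}

\subsection{The fractional mean curvature}
Let $\varphi$ be smooth, with $q=\nabla\varphi(x)\neq0$. Following \cite{Imbert}, set
\begin{align*}
\kappa_*[x,\varphi]={}&\nu\big(\{z:\varphi(x+z)>\varphi(x),\ q\cdot z<0\}\big)\\
&-\nu\big(\{z:\varphi(x+z)\le\varphi(x),\ q\cdot z\ge0\}\big).
\end{align*}
Near the origin both sets lie in a region $\{|q\cdot z|\le C|z|^2\}$, so they have finite measure because $2s<1$. Every half-space through the origin carries half of the mass of $\nu$ on $\{|z|>\delta\}$. Hence
\begin{equation}\label{eq:pv}
\kappa_*[x,\varphi]=\lim_{\delta\to0}\int_{\{|z|>\delta\}}\Big(\one_{\{\varphi(x+z)>\varphi(x)\}}-\frac12\Big)\,\nu(dz).
\end{equation}
When the level set through $x$ is regular, this number is denoted by $\kappa[x,\varphi]$. It is one half of the fractional mean curvature of $\{\varphi>\varphi(x)\}$, with the sign convention that it is negative for balls.

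\subsection{The level set approach}
The following is \cite[Definition 1]{Imbert}, written for \eqref{eq:fmc}.

\begin{defn}\label{def:visc}
A lower semicontinuous function $w$ on $[0,\infty)\times\R^n$ is a \emph{supersolution} of \eqref{eq:fmc} if, whenever $\varphi$ is smooth, $\varphi\le w$, and $\varphi=w$ at a point $(t_0,x_0)$ with $t_0>0$, we have at that point
\[
\partial_t\varphi\ge c_0|\nabla\varphi|\,\kappa_*[x_0,\varphi(t_0,\cdot)]\quad\text{if }\nabla\varphi\ne0,
\qquad
\partial_t\varphi\ge0\quad\text{if }\nabla\varphi=0.
\]
A function $w$ is a \emph{subsolution} if $-w$ is a supersolution, and a \emph{solution} if it is both.
\end{defn}

These notions are preserved when $w$ is multiplied by a positive constant.

\begin{thm}[{\cite[Theorems 2 and 3]{Imbert}}]\label{thm:imbert}
Let $U_0$ be bounded and Lipschitz. Then \eqref{eq:fmc} has a unique bounded uniformly continuous solution with initial datum $U_0$. Moreover, if $w_1$ is a bounded subsolution, $w_2$ is a bounded supersolution, and $w_1(0,\cdot)\le U_0\le w_2(0,\cdot)$, then $w_1\le w_2$.
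\end{thm}

\section{Heuristics}\label{sec:heur}

This section is motivation only. Consider a smooth front with signed distance $d$, near a point where it has outward velocity $V$ and curvature $\kappa$. We try
\[
u^\ep\simeq\Phi_\ep(d/\ep),\qquad \Phi_\ep=\phi+\ep^{2s}(\psi-M),
\]
with $M$ constant. For a flat front, $\I u^\ep$ would equal $\ep^{-2s}L\Phi_\ep$. For a curved one, there is an additional term close to $\kappa$. Expanding $W'$ and using \eqref{eq:layer}, we see that the ansatz is a strict subsolution near the point when
\begin{equation}\label{eq:heur}
V\dot\phi+\cL\psi-MW''(\phi)<\kappa,
\end{equation}
where
\begin{equation}\label{eq:lin}
\cL\psi:=-L\psi+W''(\phi)\psi.
\end{equation}
Integrate \eqref{eq:heur} against $\dot\phi$. The terms containing $\psi$ and $M$ disappear, and we are left with $V<c_0\kappa$. We will show that this necessary condition is also sufficient for \eqref{eq:heur} to have a compactly supported solution, once $M$ is large. For such a solution, the left-hand side of \eqref{eq:heur} tends to $-\alpha M$ at infinity. This margin absorbs every bounded error outside the transition layer.

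\section{Preliminary results on the fractional Laplacian}\label{sec:prelim}

Let $f:\R\to\R$ be bounded and Lipschitz, and let $e$ be a unit vector. Integrating first over the hyperplanes orthogonal to $e$, and then rescaling, gives
\begin{equation}\label{eq:planar}
\int_{\R^n}\Big(f\Big(\xi+\frac{e\cdot z}\ep\Big)-f(\xi)\Big)\,\nu(dz)=\ep^{-2s}Lf(\xi).
\end{equation}

Bounded viscosity solutions of \eqref{eq:pde} obey the comparison principle \cite{JK}. In particular $u^\ep$ is unique, and comparison with the constants $0$ and $1$ gives
\[
0\le u^\ep\le1.
\]
We will evaluate the equation at individual points, as the next lemma permits.

\begin{lem}\label{lem:classical}
The function $u^\ep$ is continuous on $[0,\infty)\times\R^n$, Lipschitz in $x$ and $C^1$ in $t$. It satisfies \eqref{eq:pde} pointwise.
\end{lem}

\begin{proof}
Here constants may depend on $\ep$. The semigroup $P_t$ generated by $\ep^{-1}\I$ acts by convolution with probability densities, and $W'$ is bounded and Lipschitz. Picard iteration in the bounded uniformly continuous functions therefore solves
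\[
w(t)=P_t[u^\ep(0)]-\ep^{-1-2s}\int_0^tP_{t-\tau}[W'(w(\tau))]\,d\tau .
\]
The datum is Lipschitz, so Gronwall's inequality gives $|w(t,x+z)-w(t,x)|\le Ce^{Ct}|z|$. Since $\min\{|z|,1\}$ is $\nu$-integrable, $\I w$ is continuous in $(t,x)$. Thus $w$ solves \eqref{eq:pde} in distributions with a continuous right-hand side, and hence pointwise. It is then a viscosity solution, so $w=u^\ep$.
\end{proof}

\section{The phase transition and the corrector}\label{sec:phi}

\subsection{The phase transition $\phi$}

\begin{lem}[{\cite[Lemma 2.1, Theorems 2.4 and 2.7]{CS}}]\label{lem:phi}
Problem \eqref{eq:layer} has a unique solution. It is of class $C^2$ with bounded first and second derivatives, and
\begin{equation}\label{eq:decay}
\dot\phi(\pm\xi)\le C\xi^{-1-2s},\qquad\phi(-\xi)\le C\xi^{-2s},\qquad1-\phi(\xi)\le C\xi^{-2s}\qquad\text{for }\xi\ge1.
\end{equation}
\end{lem}

Differentiating \eqref{eq:layer} gives $\cL\dot\phi=0$, with $\cL$ as in \eqref{eq:lin}. We also note that
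\begin{equation}\label{eq:integrals}
\int_\R\dot\phi\,d\xi=1,\qquad\int_\R W''(\phi)\dot\phi\,d\xi=W'(1)-W'(0)=0.
\end{equation}

\subsection{The corrector $\psi$}
The operator $\cL$ maps $C_c^\infty(\R)$ into $C_0(\R)$. The next lemma is all we need to know about its range. It is proved in Section~\ref{sec:corrector}.

\begin{lem}\label{lem:corrector}
Let $g:\R\to\R$ be bounded and continuous, with
\[
\liminf_{|\xi|\to\infty}g(\xi)>0\qquad\text{and}\qquad\int_\R g\dot\phi\,d\xi>0.
\]
Then there are $\psi\in C_c^\infty(\R)$ and $\eta>0$ such that $\cL\psi\le g-\eta$ on $\R$.
\end{lem}

From it we obtain the profile of our barriers.

\begin{lem}\label{lem:profile}
Let $V\in\R$, $k>V/c_0$, $N>0$, and let $M$ satisfy $\alpha M>\max\{N,-k\}$. There are $\psi\in C_c^\infty(\R)$ and $R>0$ such that, for small $\ep$, the function
\[
\Phi_\ep:=\phi+\ep^{2s}(\psi-M)
\]
increases from $-M\ep^{2s}$ to $1-M\ep^{2s}$, and
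\[
\cR_\ep:=V\dot\Phi_\ep+\ep^{-2s}\big(W'(\Phi_\ep)-L\Phi_\ep\big)
\]
satisfies
\begin{equation}\label{eq:residual}
\cR_\ep(\xi)\le k\quad\text{for all }\xi,\qquad\cR_\ep(\xi)<-N\quad\text{for }|\xi|\ge R.
\end{equation}
\end{lem}

\begin{proof}
Set $g=k-V\dot\phi+MW''(\phi)$. At $\pm\infty$ it tends to $k+\alpha M>0$, and \eqref{eq:integrals} gives $\int g\dot\phi=k-V/c_0>0$. Let $\psi$ and $\eta$ be given by Lemma~\ref{lem:corrector}. Since $\dot\phi$ has a positive minimum on the support of $\psi$, the function $\Phi_\ep$ is increasing for small $\ep$. By \eqref{eq:layer} and Taylor's formula,
\[
\cR_\ep=k-g+\cL\psi+O(\ep^{2s})\quad\text{uniformly on }\R.
\]
The function $k-g+\cL\psi$ is at most $k-\eta$, and it tends to $-\alpha M<-N$ at $\pm\infty$. This proves \eqref{eq:residual}.
\end{proof}

\section{Construction of barriers}\label{sec:barriers}

\subsection{Radial and planar profiles}
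We first compare a radial profile with its planar approximation at short range. Set
\[
A:=\frac{|S^{n-2}|}{2(1-2s)}.
\]

\begin{lem}\label{lem:ball}
Let $\Phi_\ep$ be as in Lemma~\ref{lem:profile}, and let $0<\delta\le\rho$. For small $\ep$, the following holds for all $r\ge4\rho$ and all $x,y\in\R^n$. Write $y-x=ae$ with $a\ge0$ and $|e|=1$. Then
\[
\int_{\{|z|\le\delta\}}\left[\Phi_\ep\Big(\frac{r-a+e\cdot z}\ep\Big)-\Phi_\ep\Big(\frac{r-|x+z-y|}\ep\Big)\right]\nu(dz)\le\frac{A\delta^{1-2s}}\rho .
\]
\end{lem}

\begin{proof}
\textbf{Case 1:} $a\ge2\rho$. Write $z=(z',z_n)$ with $z_n=e\cdot z$. For $|z|\le\delta$ we have $a-z_n\ge\rho$, so
\[
|x+z-y|=\sqrt{(a-z_n)^2+|z'|^2}\le a-z_n+\frac{|z'|^2}{2\rho}.
\]
The function $f(\sigma)=\Phi_\ep((r-a+\sigma)/\ep)$ is increasing, with total increment $1$. Therefore $\int_\R(f(\sigma)-f(\sigma-h))\,d\sigma=h$ for $h\ge0$. Using $|z|\ge|z'|$, we bound the integral in the statement by
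\[
\int_{\{|z'|\le\delta\}}\int_\R\Big[f(z_n)-f\Big(z_n-\frac{|z'|^2}{2\rho}\Big)\Big]dz_n\,\frac{dz'}{|z'|^{n+2s}}
=\frac1{2\rho}\int_{\{|z'|\le\delta\}}\frac{dz'}{|z'|^{n+2s-2}}=\frac{A\delta^{1-2s}}\rho.
\]

\textbf{Case 2:} $a<2\rho$. Both arguments of $\Phi_\ep$ are at least $\rho/\ep$, and they differ by at most $2|z|/\ep$. For small $\ep$, we have $\dot\Phi_\ep=\dot\phi\le C(\ep/\rho)^{1+2s}$ on $[\rho/\ep,\infty)$, by \eqref{eq:decay}. So the expression in brackets is at most $C\rho^{-1-2s}\ep^{2s}|z|$. The integral is thus at most $C\ep^{2s}$, with $C$ independent of $r,x,y$.
\end{proof}

\subsection{Moving balls}
Let $D$ be the set of points of $[0,\infty)\times\R^n$ having a relative neighborhood on which $1-u^\ep=O(\ep^{2s})$ uniformly. Then $D$ is relatively open, and $1-u^\ep=O(\ep^{2s})$ uniformly on its compact subsets. We define the truncated curvature of $D$ by
\[
\kappa_\delta(t,x):=\int_{\{|z|>\delta\}}\Big(\one_D(t,x+z)-\frac12\Big)\,\nu(dz).
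\]
Clearly $\kappa_\delta\ge-\frac12N_\delta$. Since $D$ is open, Fatou's lemma shows that $\kappa_\delta$ is lower semicontinuous.

The next proposition is the main step of the paper. It says that a ball stays inside $D$ if it moves more slowly than the curvature of $D$ prescribes at the possible points of contact.

\begin{prop}\label{prop:balls}
Let $0\le t_1<t_2$, $y\in\R^n$ and $0<\delta\le\rho$. Let $r(t)$ be an affine function with slope $V$ such that $r\ge4\rho$ on $[t_1,t_2]$, and let $k>V/c_0$. Assume that:
\begin{enumerate}
\item[(i)] for some $\lambda>0$, we have $1-u^\ep(t_1,\cdot)=O(\ep^{2s})$ uniformly on $\overline B(y,r(t_1)+\lambda)$;
\item[(ii)] $\kappa_\delta(t,x)>k+A\delta^{1-2s}/\rho$ whenever $t\in[t_1,t_2]$, $|x-y|=r(t)$ and $(t,x)\notin D$.
\end{enumerate}
Then $(t,x)\in D$ whenever $t_1<t<t_2$ and $|x-y|<r(t)$. If $t_1=0$, this also holds for $t=0$.
\end{prop}

\begin{proof}
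Set $E=A\delta^{1-2s}/\rho$ and $N=E+N_\delta$. By (i) and \eqref{eq:decay}, we can fix $M$ so large that $\alpha M>\max\{N,-k\}$ and, for small $\ep$,
\begin{equation}\label{eq:M}
u^\ep(t_1,\cdot)\ge1-M\ep^{2s}\quad\text{on }\overline B(y,r(t_1)+\lambda),\qquad\phi(-\lambda/\ep)<M\ep^{2s}.
\end{equation}
Take $\Phi_\ep$ and $R$ from Lemma~\ref{lem:profile}, and define
\[
v^\ep(t,x)=\Phi_\ep\left(\frac{r(t)-|x-y|}\ep\right).
\]
We claim that, for small $\ep$,
\begin{equation}\label{eq:claim}
v^\ep<u^\ep\quad\text{on }[t_1,t_2]\times\R^n.
\end{equation}
This suffices. Indeed, for each $\lambda'>0$, on the set where $t\in[t_1,t_2]$ and $|x-y|\le r(t)-\lambda'$, it gives
\[
1-u^\ep\le1-\Phi_\ep(\lambda'/\ep)=O(\ep^{2s}).
\]
Suppose then that \eqref{eq:claim} fails along a sequence $\ep\to0$.

\medskip\noindent
\textbf{Step 1:} \emph{there is a first contact.}
At time $t_1$ we have $v^\ep<u^\ep$, by \eqref{eq:M}. Indeed, in $\overline B(y,r(t_1)+\lambda)$ we have $v^\ep<1-M\ep^{2s}$. Outside this ball, since $\psi$ has compact support,
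\[
v^\ep\le\Phi_\ep(-\lambda/\ep)=\phi(-\lambda/\ep)-M\ep^{2s}<0.
\]
Also $v^\ep<0\le u^\ep$ for large $|x|$, uniformly in $t\in[t_1,t_2]$. So the subset of $[t_1,t_2]\times\R^n$ where $v^\ep\ge u^\ep$ is compact and nonempty. Let $(t_\ep,x_\ep)$ be a point of it with the least time. Then $t_\ep>t_1$ and
\[
v^\ep(t_\ep,\cdot)\le u^\ep(t_\ep,\cdot),\qquad v^\ep=u^\ep\ \text{ and }\ \partial_tu^\ep\le\partial_tv^\ep\ \text{ at }(t_\ep,x_\ep).
\]

\medskip\noindent
\textbf{Step 2:} \emph{the equation at the contact point.}
Write $y-x_\ep=a_\ep e_\ep$ with $a_\ep\ge0$ and $|e_\ep|=1$, and put
\[
\xi_\ep=\frac{r(t_\ep)-a_\ep}\ep,\qquad p_\ep(z)=\Phi_\ep\Big(\xi_\ep+\frac{e_\ep\cdot z}\ep\Big).
\]
Since $u^\ep(t_\ep,x_\ep)=\Phi_\ep(\xi_\ep)=p_\ep(0)$, formula \eqref{eq:planar} gives
\[
\I u^\ep(t_\ep,x_\ep)=\ep^{-2s}L\Phi_\ep(\xi_\ep)+\int_{\R^n}\big(u^\ep(t_\ep,x_\ep+z)-p_\ep(z)\big)\,\nu(dz).
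\]
We insert this in \eqref{eq:pde} and use $\ep\partial_tu^\ep\le\ep\partial_tv^\ep=V\dot\Phi_\ep(\xi_\ep)$. It follows that the last integral is at most $\cR_\ep(\xi_\ep)$. On $\{|z|\le\delta\}$ we bound $u^\ep$ from below by $v^\ep$ and apply Lemma~\ref{lem:ball}. The result is
\begin{equation}\label{eq:key}
\cR_\ep(\xi_\ep)\ge-E+\int_{\{|z|>\delta\}}\big(u^\ep(t_\ep,x_\ep+z)-p_\ep(z)\big)\,\nu(dz).
\end{equation}

\medskip\noindent
\textbf{Step 3:} \emph{the contact lies in the transition layer.}
The integrand in \eqref{eq:key} is at least $-1$, because $u^\ep\ge0$ and $p_\ep\le1$. Hence $\cR_\ep(\xi_\ep)\ge-N$, and \eqref{eq:residual} forces $|\xi_\ep|<R$. Along a subsequence, therefore, $e_\ep\to\bar e$ and $(t_\ep,x_\ep)\to(\bar t,\bar x)$, with $|\bar x-y|=r(\bar t)$. Moreover $(\bar t,\bar x)\notin D$, since
\[
u^\ep(t_\ep,x_\ep)\le\Phi_\ep(R)\to\phi(R)<1.
\]

\medskip\noindent
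\textbf{Step 4:} \emph{passing to the limit.}
As $\xi_\ep$ is bounded, $p_\ep(z)\to\one_{\{\bar e\cdot z>0\}}$ whenever $\bar e\cdot z\ne0$. By the definition of $D$, and because $u^\ep\ge0$,
\[
\liminf_{\ep\to0}u^\ep(t_\ep,x_\ep+z)\ge\one_D(\bar t,\bar x+z)\quad\text{for every }z.
\]
We apply Fatou's lemma in \eqref{eq:key} and recall that $\cR_\ep\le k$. This yields
\[
k\ge-E+\int_{\{|z|>\delta\}}\big(\one_D(\bar t,\bar x+z)-\one_{\{\bar e\cdot z>0\}}\big)\,\nu(dz)=-E+\kappa_\delta(\bar t,\bar x),
\]
which contradicts (ii).
\end{proof}

A ball that shrinks fast enough satisfies (ii) whatever $D$ is. This gives a lower bound on how long a ball survives.

\begin{cor}\label{cor:shrink}
There is $b>0$, depending only on $n$, $s$ and $c_0$, with the following property. Let $t_1\ge0$ and $\rho>0$, and suppose that $1-u^\ep(t_1,\cdot)=O(\ep^{2s})$ uniformly on $\overline B(y,6\rho)$. Then $(t_1+b\rho^{1+2s},y)\in D$. If $t_1=0$, then also $(0,y)\in D$.
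\end{cor}

\begin{proof}
Take $\delta=\lambda=\rho$ and $A'=A+|S^{n-1}|/(4s)$, so that $\kappa_\rho-A\rho^{-2s}\ge-A'\rho^{-2s}$ everywhere. Proposition~\ref{prop:balls} applies with
\[
k=-2A'\rho^{-2s},\qquad V=-3c_0A'\rho^{-2s},\qquad r(t)=5\rho+V(t-t_1),\qquad t_2=t_1+\frac\rho{|V|}.
\]
The choice $b=1/(6c_0A')$ makes $t_1+b\rho^{1+2s}$ the midpoint of $[t_1,t_2]$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The theorem follows from two properties of $D$, which we prove below.

\begin{prop}[Initialization]\label{prop:init}
We have $\{0\}\times\Omega_0\subset D$.
\end{prop}

\begin{prop}[Propagation]\label{prop:super}
The function $\one_D$ is a supersolution of \eqref{eq:fmc}.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After multiplying $U$ by a positive constant, we may assume that $U_0\le1$. Since $U_0\le0$ outside $\Omega_0$, Proposition~\ref{prop:init} gives $U_0\le\one_D(0,\cdot)$. Proposition~\ref{prop:super} and Theorem~\ref{thm:imbert} then give $U\le\one_D$. Thus $\{U>0\}\subset D$, which is the assertion for the phase $1$.

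For the phase $0$, note that $1-u^\ep$ solves \eqref{eq:pde} with the potential $W(1-\cdot)$. This potential satisfies \eqref{eq:W}. Its layer solution is $\tilde\phi(\xi)=1-\phi(-\xi)$, which has the same constant $c_0$. The initial datum of $1-u^\ep$ is $\tilde\phi(-d^0/\ep)$, and $-U$ solves \eqref{eq:fmc} with datum $-U_0$. The boundedness of $\Omega_0$ is not used anywhere in our argument. We may therefore apply the first part to $1-u^\ep$, $(\overline{\Omega_0})^c$ and $-U$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:init}}
Given $y\in\Omega_0$, choose $\rho>0$ with $\overline B(y,6\rho)\subset\Omega_0$. On this ball $d^0$ has a positive minimum. So $1-u^\ep(0,\cdot)=O(\ep^{2s})$ there, by \eqref{eq:data} and \eqref{eq:decay}. Corollary~\ref{cor:shrink} gives $(0,y)\in D$. \qed

\subsection{Proof of Proposition \ref{prop:super}}
The function $\one_D$ is lower semicontinuous because $D$ is open. Let $\varphi\le\one_D$ be smooth, with equality at $(t_0,x_0)$, where $t_0>0$. If $(t_0,x_0)\in D$, then $\varphi$ has a maximum there. Its first derivatives vanish, and the required inequality holds. We may thus assume that
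\begin{equation}\label{eq:test}
(t_0,x_0)\notin D,\qquad\varphi(t_0,x_0)=0,\qquad\{\varphi>0\}\subset D.
\end{equation}
From now on we use only \eqref{eq:test}. Dividing $\varphi$ by a positive constant, we may also assume that $e:=\nabla\varphi(t_0,x_0)$ is either zero or a unit vector. Put $V_0=\partial_t\varphi(t_0,x_0)$. There is $C_1>0$ such that, for $|z|\le1$ and $|t-t_0|\le t_0/2$,
\begin{equation}\label{eq:taylor}
\varphi(t,x_0+z)\ge V_0(t-t_0)+e\cdot z-C_1\big(|z|^2+(t-t_0)^2\big).
\end{equation}
In each case, we show that a failure of the supersolution inequality puts $(t_0,x_0)$ in $D$, contrary to \eqref{eq:test}.

\medskip\noindent
\textbf{Case 1:} $e=0$. Suppose that $V_0<0$, and let $h=b\rho^{1+2s}$. For $|z|\le6\rho$ and small $\rho$,
\[
\varphi(t_0-h,x_0+z)\ge|V_0|h-C_1(36\rho^2+h^2)>0,
\]
since $1+2s<2$. Hence $\{t_0-h\}\times\overline B(x_0,6\rho)\subset D$, and Corollary~\ref{cor:shrink} gives $(t_0,x_0)\in D$.

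\medskip\noindent
\textbf{Case 2:} $|e|=1$. Write $\kappa_*=\kappa_*[x_0,\varphi(t_0,\cdot)]$ and suppose that $V_0<c_0\kappa_*$. Choose $V$ and $k$ with
\[
V_0<V<c_0k<c_0\kappa_*.
\]
Fix $r_0\in(0,\frac13]$ with $1/(2r_0)\ge C_1+1$, and set $y=x_0+r_0e$ and $\rho=r_0/5$. By \eqref{eq:pv} and \eqref{eq:test},
\[
\liminf_{\delta\to0}\kappa_\delta(t_0,x_0)\ge\kappa_*>k.
\]
We can therefore fix $\delta\in(0,\rho]$ such that
\begin{equation}\label{eq:nbhd}
\kappa_\delta>k+A\delta^{1-2s}/\rho
\end{equation}
at $(t_0,x_0)$. By lower semicontinuity, \eqref{eq:nbhd} holds in a neighborhood of that point.

For small $h>0$, consider the radii
\[
r(t)=r_0+\sigma(t),\qquad\sigma(t)=V(t-t_0)+h^2,\qquad t\in[t_1,t_2]:=[t_0-h,t_0+h].
\]
They lie between $4\rho$ and $2r_0$. Let $x_0+z\in\overline B(y,r(t))$. Then $|z|\le1$, and expanding $|z-r_0e|^2\le(r_0+\sigma)^2$ gives
\[
e\cdot z\ge\frac{|z|^2-\sigma^2}{2r_0}-\sigma .
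\]
Together with \eqref{eq:taylor}, this shows that
\begin{equation}\label{eq:tube}
\varphi(t,x_0+z)\ge(V-V_0)(t_0-t)+|z|^2-Ch^2,
\end{equation}
with $C$ independent of $h$.

We now check the hypotheses of Proposition~\ref{prop:balls} for small $h$. At $t=t_1$ the right-hand side of \eqref{eq:tube} is positive. So $\varphi(t_1,\cdot)>0$ on a closed ball slightly larger than $\overline B(y,r(t_1))$, and (i) follows from \eqref{eq:test}. Next, let $t\in[t_1,t_2]$ and $x_0+z\in\overline B(y,r(t))$, with $(t,x_0+z)\notin D$. Then $\varphi\le0$ at this point, and \eqref{eq:tube} gives $|z|^2\le Ch$. For small $h$ the point therefore lies in the neighborhood where \eqref{eq:nbhd} holds, which is (ii).

Since $|x_0-y|=r_0<r(t_0)$, Proposition~\ref{prop:balls} gives $(t_0,x_0)\in D$. \qed

\begin{rem}
The form \eqref{eq:data} of the datum was used only in Lemma~\ref{lem:classical} and Proposition~\ref{prop:init}. The same proof applies to any Lipschitz data with values in $[0,1]$ that equal $\one_{\Omega_0}+O(\ep^{2s})$ locally uniformly in $\R^n\setminus\Gamma_0$. The open set $\Omega_0$ need not be smooth.
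\end{rem}

\section{Proof of Lemma \ref{lem:corrector}}\label{sec:corrector}

We first identify the measures that annihilate the range of $\cL$.

\begin{lem}\label{lem:kernel}
A finite signed measure $m$ on $\R$ satisfies
\begin{equation}\label{eq:annih}
\int_\R\cL\psi\,dm=0\quad\text{for all }\psi\in C_c^\infty(\R)
\end{equation}
if and only if it is a multiple of $\dot\phi\,d\xi$.
\end{lem}

\begin{proof}
The measure $\dot\phi\,d\xi$ satisfies \eqref{eq:annih}, because $\cL$ is symmetric and $\cL\dot\phi=0$. Conversely, let $m$ satisfy \eqref{eq:annih}. Subtracting a multiple of $\dot\phi\,d\xi$, we may assume that $m(\R)=0$. We must show that $m=0$.

Fix $\Lambda>\sup|W''|$ and put $\omega=\Lambda-W''(\phi)>0$, so that $\cL=(\Lambda-L)-\omega$. There is $\gamma>0$ such that $Le^{-i\theta\xi}=-\gamma|\theta|^{2s}e^{-i\theta\xi}$ for all $\theta\in\R$. Let $\zeta\in C_c^\infty(\R)$ equal $1$ near $0$. We apply \eqref{eq:annih} to $\zeta(\xi/j)e^{-i\theta\xi}$ and let $j\to\infty$. These functions are uniformly bounded and uniformly Lipschitz, so dominated convergence gives
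\[
(\Lambda+\gamma|\theta|^{2s})\,\widehat m(\theta)=\widehat{\omega m}(\theta).
\]
The fractional heat kernel $q_t$, defined by $\widehat{q_t}(\theta)=e^{-t\gamma|\theta|^{2s}}$, is an even and strictly positive probability density; see for instance \cite[Section 3]{CS}. Hence $G=\int_0^\infty e^{-\Lambda t}q_t\,dt$ is even, strictly positive and integrable, with $\widehat G=(\Lambda+\gamma|\theta|^{2s})^{-1}$. It follows that
\[
m=G*(\omega m),\qquad\text{and likewise}\qquad\dot\phi=G*(\omega\dot\phi).
\]
In particular, $m$ is an integrable function.

If $m\neq0$, then $m$ takes each sign on a set of positive measure, since its integral is zero. As $G>0$, we get $|m|<G*(\omega|m|)$ almost everywhere. Multiplying by $\omega\dot\phi$, integrating, and using that $G$ is even, we find
\[
\int_\R\omega\dot\phi\,|m|\,d\xi<\int_\R\omega|m|\;\big(G*(\omega\dot\phi)\big)\,d\xi=\int_\R\omega\dot\phi\,|m|\,d\xi,
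\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:corrector}]
The dual of $C_0(\R)$ is the space of finite signed measures. By Lemma~\ref{lem:kernel} and the Hahn--Banach theorem, the closure of $\cL(C_c^\infty(\R))$ in the uniform norm is
\[
X=\Big\{f\in C_0(\R):\int_\R f\dot\phi\,d\xi=0\Big\}.
\]
Choose $\eta>0$ so small that $g-2\eta$ still satisfies both hypotheses of the lemma. Let $\zeta$ be a continuous, compactly supported function with $0\le\zeta\le1$, equal to $1$ on a large interval $[-\ell,\ell]$. For large $\ell$, the function $f_1=\zeta\,(g-2\eta)$ satisfies $f_1\le g-2\eta$ and $\int f_1\dot\phi>0$. Hence $f=f_1-c\dot\phi$ belongs to $X$ for some $c>0$, and $f\le g-2\eta$. Any $\psi\in C_c^\infty(\R)$ with $\|\cL\psi-f\|_\infty\le\eta$ then satisfies $\cL\psi\le g-\eta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} G. Barles and F. Da Lio, \emph{A geometrical approach to front propagation problems in bounded domains with Neumann-type boundary conditions}, Interfaces Free Bound. \textbf{5} (2003), 239--274.

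\bibitem{BI} G. Barles and C. Imbert, \emph{Second-order elliptic integro-differential equations: viscosity solutions' theory revisited}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{25} (2008), 567--585.

\bibitem{BS} G. Barles and P. E. Souganidis, \emph{A new approach to front propagation problems: theory and applications}, Arch. Ration. Mech. Anal. \textbf{141} (1998), 237--296.

\bibitem{CS} X. Cabr\'e and Y. Sire, \emph{Nonlinear equations for fractional Laplacians II: existence, uniqueness, and qualitative properties of solutions}, Trans. Amer. Math. Soc. \textbf{367} (2015), 911--941; arXiv:1111.0796.

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre and O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. \textbf{63} (2010), 1111--1144.

\bibitem{CafS} L. Caffarelli and P. E. Souganidis, \emph{Convergence of nonlocal threshold dynamics approximations to front propagation}, Arch. Ration. Mech. Anal. \textbf{195} (2010), 1--23.

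\bibitem{CNR} A. Chambolle, M. Novaga and B. Ruffini, \emph{Some results on anisotropic fractional mean curvature flows}, Interfaces Free Bound. \textbf{19} (2017), 393--415.

\bibitem{Chen} X. Chen, \emph{Generation and propagation of interfaces for reaction-diffusion equations}, J. Differential Equations \textbf{96} (1992), 116--141.

\bibitem{DFV} S. Dipierro, A. Figalli and E. Valdinoci, \emph{Strongly nonlocal dislocation dynamics in crystals}, Comm. Partial Differential Equations \textbf{39} (2014), 2351--2387.

\bibitem{Evans} L. C. Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{111} (1989), 359--375.

\bibitem{ESS} L. C. Evans, H. M. Soner and P. E. Souganidis, \emph{Phase transitions and generalized motion by mean curvature}, Comm. Pure Appl. Math. \textbf{45} (1992), 1097--1123.

\bibitem{GM} M. d. M. Gonz\'alez and R. Monneau, \emph{Slow motion of particle systems as a limit of a reaction-diffusion equation with half-Laplacian in dimension one}, Discrete Contin. Dyn. Syst. \textbf{32} (2012), 1255--1286.

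\bibitem{HP} E. Hasani and S. Patrizi, \emph{The strongly nonlocal Allen--Cahn problem}, arXiv:2511.04818 (2025).

\bibitem{HP2} E. Hasani and S. Patrizi, \emph{Interacting fronts in the strongly nonlocal Allen--Cahn equation}, arXiv:2609.35666 (2026).

\bibitem{Imbert} C. Imbert, \emph{Level set approach for fractional mean curvature flows}, Interfaces Free Bound. \textbf{11} (2009), 153--176.

\bibitem{IS} C. Imbert and P. E. Souganidis, \emph{Phasefield theory for fractional diffusion-reaction equations and applications}, arXiv:0907.5524 (2009).

\bibitem{JK} E. R. Jakobsen and K. H. Karlsen, \emph{Continuous dependence estimates for viscosity solutions of integro-PDEs}, J. Differential Equations \textbf{212} (2005), 278--318.

\bibitem{PV} S. Patrizi and M. Vaughan, \emph{The discrete dislocation dynamics of multiple dislocation loops}, preprint.

\bibitem{SV} O. Savin and E. Valdinoci, \emph{$\Gamma$-convergence for nonlocal phase transitions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{29} (2012), 479--500.

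\end{thebibliography}

\end{document}
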